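\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[bf,small,raggedright,compact]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds for Minimum Intersecting Polytopes of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a convex polytope of least volume or surface area that meets a given family of convex sets in fixed dimension $d\ge3$. We prove that both versions are strongly NP-hard, even for disjoint points and segments. We give $(1+\eps)$-approximation algorithms with running time $2^{\tilde O(1/\eps^{\gamma})}n^{O(1)}$, where $\gamma=1/3$ for $d=3$ and $\gamma=(d-2)/2$ for $d\ge4$. The previous exponent was $(d-1)/2$. Under the Satisfiability Hypothesis, our exponent is optimal for every $d\ge3$ and for both objectives.
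\end{abstract}

\section{Introduction}

An \emph{intersecting polytope} of a family of sets in $\R^d$ is a convex polytope that meets every member of the family. If each set describes the possible locations of an imprecise point, then a smallest intersecting polytope is the smallest convex hull consistent with the data~\cite{LK}. The standard models of imprecision, such as segments, boxes, and balls, are all convex.

In the plane, the convexity of the input makes a large difference. Dumitrescu and Jiang~\cite{DJ} proved that minimizing the perimeter is NP-hard for nonconvex polygons and chains, and they gave an approximation scheme for segments. Antoniadis, de Berg, Kisfaludi-Bak, and Skarlatos~\cite{ABKS} obtained fully polynomial-time approximation schemes (FPTASes) for perimeter and area on convex polygons. They also gave an exact polynomial-time algorithm for perimeter on segments. They left open both the approximability and the NP-hardness of the problems for convex objects in higher dimensions.

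Recently, Kisfaludi-Bak, Naranjo, and Odak~\cite{KNO} gave approximation schemes for volume and surface area in every fixed dimension. Their running time is $2^{\tilde O(1/\eps^{(d-1)/2})}n^{O(1)}$, where $\tilde O$ hides powers of $\log(1/\eps)$, and they proved a nearly matching conditional lower bound. Like the reduction in~\cite{DJ}, their lower bound encodes a disjunction by a bent chain that touches the solution in two distant places. A convex set cannot do this. For convex inputs, it remained possible that an FPTAS, or even an exact polynomial-time algorithm, exists in every dimension.

\begin{center}
\textbf{Question.} \emph{Is it NP-hard to find a minimum intersecting polytope of convex sets in dimension $d\ge3$? How fast can it be approximated?}
\end{center}

We answer both parts. The problems are NP-hard, but they admit faster approximation schemes than their nonconvex versions. The optimal exponent follows one formula in all dimensions $d\ge4$, and dimension three is an exception to it.

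\subsection{Our results}

Let $\cS$ be a finite family of nonempty compact convex sets in $\R^d$. Each set is given by a quantifier-free formula in polynomials of bounded degree, and $n$ is the total size of these formulas. Convex polytopes, segments, and ellipsoids are examples. The dimension and the degree bound are constants. Define
\[
 \gamma_d=\begin{cases}1/3&\text{if }d=3,\\ (d-2)/2&\text{if }d\ge4.\end{cases}
\]
We state algorithms for a real RAM that can extract roots of polynomials of constant degree, and lower bounds for the bit model.

\begin{theorem}[Approximation schemes]\label{thm:upper}
For every fixed $d\ge3$, \textnormal{\textsc{Minimum Volume Intersecting Polytope}} and \textnormal{\textsc{Minimum Surface-Area Intersecting Polytope}} on $\cS$ have deterministic $(1+\eps)$-approximation algorithms with running time $2^{\tilde O(1/\eps^{\gamma_d})}n^{O(1)}$.
\end{theorem}

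The Satisfiability Hypothesis (SH)~\cite{SH} states that CNF formulas of size $s$ cannot be decided in time $2^{O(s^{1-\delta})}$ for any $\delta>0$. It follows from the Exponential Time Hypothesis.

\begin{theorem}[Hardness and lower bound]\label{thm:lower}
For every fixed $d\ge3$, both problems are strongly NP-hard and have no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Under SH, neither has a deterministic $(1+\eps)$-approximation scheme with running time $2^{O(1/\eps^{\gamma})}n^{O(1)}$ for any $\gamma<\gamma_d$. These statements hold even for pairwise disjoint points and segments.
\end{theorem}

Together with the earlier work, this gives the following optimal exponents of $1/\eps$ under SH.

\begin{center}
\begin{tabular}{l|ccc}
 & $d=2$ & $d=3$ & $d\ge4$\\ \hline
arbitrary polytopes and chains~\cite{KNO} & $1/2$ & $1$ & $(d-1)/2$\\
convex polytopes & FPTAS~\cite{ABKS} & $\mathbf{1/3}$ & $\boldsymbol{(d-2)/2}$
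\end{tabular}
\end{center}

\subsection{Overview of the techniques}

\paragraph{The approximation algorithms.}
For convex inputs, feasibility is a pointwise lower bound on the support function of the solution. We cut the sphere of directions along a \emph{wall} and guess a few points that determine the support function there. Volume and surface area are valuations, so the two sides can then be optimized independently. A great subsphere needs $\tilde O(\eps^{-(d-2)/2})$ points. In dimension three we use a coarser wall, which pushes the solution outward by about $\eps^{2/3}$, but only on an $\eps^{1/3}$ fraction of the directions. The Alexandrov--Fenchel inequality shows that only the average displacement matters. Guessing cheap separators recursively, and obtaining them from samples and planar separators, follows Adamaszek and Wiese~\cite{AW} and Mustafa, Raman, and Ray~\cite{MRR}. Treating the affine normalization as a semialgebraic unknown comes from~\cite{KNO}.

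\paragraph{The lower bound.}
Suppose that each vertex of a simplicial polytope may move along a short segment. The volume is then affine in each position separately, and adjacent vertices interact through bilinear terms. With suitable segments, surface area behaves in the same way up to a controlled error. This lets us simulate a spin system with external fields, a model whose planar case Barahona~\cite{Bar} proved NP-hard. In dimension three, a formula with $N$ clauses occupies an $O(N)\times O(N)$ grid and produces a relative gap of $N^{-3}$.

In higher dimensions, a grid would give only the exponent $(d-2)/3$, because its wires have too many vertices. We instead build a convex surface from long thin facets, on which $N$ wires realize any permutation in $O(\log^2N)$ steps. The surface starts from a sum of one-dimensional convex functions, as in~\cite{KNO}, and tilted creases allow bundles of wires to move around one another. Simple $4$-polytopes without small separators were known~\cite{LZ}. Our reduction also needs nearly optimal bounds on the areas of the facets and on the angles between them.

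\section{Preliminaries}

Let $\B$ be the unit ball and $\Sp$ the unit sphere. The support function of a compact set $K$ is $h_K(u)=\max_{x\in K}\ip xu$. Let $F$ be volume or surface area. For an invertible matrix $A$, put $f(K)=F(A\conv K)$.

\begin{lemma}\label{lem:convex}
\textnormal{(a)} If $W\subseteq Y_1\cap Y_2$ are finite sets with $\min(h_{Y_1},h_{Y_2})=h_W$, then
$f(Y_1\cup Y_2)=f(Y_1)+f(Y_2)-f(W)$.

\textnormal{(b)} For every convex body $K\supseteq\B$ there is a measure $\mu$ on $\Sp$ of mass at most $1$ such that every convex body $M\supseteq K$ satisfies
$f(M)\le f(K)\bigl(1+\int(h_M-h_K)\,d\mu\bigr)^d$.
\end{lemma}

\begin{proof}
(a) The hypothesis gives $\conv Y_1\cap\conv Y_2=\conv W$. A segment from $\conv Y_1$ to $\conv Y_2$ must meet $\conv W$, since a separating direction would have $\min(h_{Y_1},h_{Y_2})>h_W$. Thus $\conv Y_1\cup\conv Y_2$ is convex, and the claim is the valuation property of $F$.

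(b) Up to a constant factor, $f(K)$ is the mixed volume $V(K[k],E[d-k])$, where $E=A^{-1}\B$ and $k\in\{d-1,d\}$. The Alexandrov--Fenchel inequality~\cite[Chapter~7]{Sch} gives
\[
 V(M,K[k-1],E[d-k])^k\ge V(M[k],E[d-k])\,V(K[k],E[d-k])^{k-1}.
\]
The mixed volume on the left is the integral of $h_M$ against a mixed area measure. Scale this measure to obtain $\mu$ with $\int h_K\,d\mu=1$. Then $f(M)\le f(K)(\int h_M\,d\mu)^k$, and $h_K\ge1$ bounds the mass.
\end{proof}

We use the following known results.
\begin{itemize}
\item A convex body of bounded diameter in $\R^k$ contains $O(\delta^{-(k-1)/2})$ points whose convex hull is within Hausdorff distance $\delta$ of it~\cite{BI}.
\item For a probability measure in fixed dimension, $O(\delta^{-1}\log\delta^{-1})$ random points hit every halfspace of measure at least $\delta$, with positive probability~\cite{HW}. Such a point set is a \emph{$\delta$-net}.
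\item A vertex-weighted planar graph with $k$ vertices has a separator of $O(\sqrt k)$ vertices that leaves two nonadjacent sides, each with at most $2/3$ of the weight~\cite{LT}.
\item For a constant number of variables and bounded degrees, quantifier elimination over the reals takes polynomial time. So does finding a sample point for every realizable sign condition of a family of polynomials~\cite[Chapters~13--14]{BPR}.
\item A $2$-approximate solution to either of our problems can be found in polynomial time~\cite[Theorem~1]{KNO}.
\end{itemize}

\section{A Separator-Based Structural Theorem}\label{sec:structure}

Assume that $\eps$ is sufficiently small, and put $\lambda=1/\lceil\eps^{-d}\rceil$. Let $U\subset\Sp$ be a $\lambda$-dense set of $O(\lambda^{1-d})$ directions that contains $\pm e_1,\dots,\pm e_d$. Let $\cH$ consist of the halfspaces $\ip xu\le c$ with $u\in U$, $c\in\lambda\Z$, and $|c|\le3d^2$. Let $X$ be the set of vertices of their arrangement that lie in $Q_0=[-2d,2d]^d$. It has size $\eps^{-O(1)}$ and contains $\lambda\Z^d\cap Q_0$. We use a depth bound $J=O(\log(1/\eps))$ and a size bound $w=\tilde O(\eps^{-\gamma_d})$, both determined by the proof below.

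A \emph{splitter} is a pair $(\Lambda_1,\Lambda_2)$ of disjoint open subsets of $\Sp$ of the following kind. Its \emph{wall} is $\Sp\setminus(\Lambda_1\cup\Lambda_2)$.
\begin{itemize}
\item For $d\ge4$, the sets are the open hemispheres bounded by $e^\perp$ for some $e\in U$.
\item For $d=3$, the wall is a union of at most $w$ closed spherical triangles with corners in $U$. Its complement has at most $3w+1$ components, each assigned to $\Lambda_1$ or $\Lambda_2$.
\end{itemize}

Fix a \emph{demand} $g:U\to\R$. A \emph{state} is a pair $(W,\Omega)$ with $W\subseteq X$ and $\Omega\subseteq\Sp$ open. It is \emph{finished} if $h_W\ge g-\eps$ on $U\cap\Omega$. A \emph{split} of the state consists of a splitter and a set $S\subseteq X$ of at most $w$ points such that
\begin{enumerate}
\item[(i)] $h_{W\cup S}=h_W$ outside $\Omega$, and
\item[(ii)] $h_{W\cup S}\ge g-\eps$ at all directions of $U\cap\Omega$ on the wall.
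\end{enumerate}
Its children are the states $(W\cup S,\Omega\cap\Lambda_i)$ for $i=1,2$. A \emph{decomposition} is a tree of splits of depth at most $J$, with root $(\{\pm e_1,\dots,\pm e_d\},\Sp)$ and finished leaves. Its \emph{solution} is the union of all its sets $W$.

\begin{theorem}[Structural theorem]\label{thm:structure}
Let $K$ be a convex body with $\B\subseteq K\subseteq d\B$ and $h_K\ge g$ on $U$. There is a decomposition whose solution $Y$ satisfies $f(Y)\le(1+O(\eps))f(K)$.
\end{theorem}

\begin{proof}
Let $\mu$ be as in Lemma~\ref{lem:convex}(b). We build the tree level by level. Each state $(W,\Omega)$ carries a convex body $P$ such that
\begin{equation}\label{eq:invariant}
 K\subseteq P\qquad\text{and}\qquad h_W\ge h_P\ \text{ on }\partial\Omega.
\end{equation}
For $p\in P$, let $V(p)=\{u\in\Sp:\ip pu>h_W(u)\}$. This set is the trace of a convex cone, so it is connected. By~\eqref{eq:invariant} it avoids $\partial\Omega$. Hence it either lies in $\Omega$ or misses $\Omega$.

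If the state is unfinished, then $\ip pu>h_W(u)+\eps$ for some $p\in K$ and $u\in\Omega$. So $V(p)$ lies in $\Omega$ and contains a cap of radius proportional to $\eps$. Thus $\Omega$ has area at least $c\eps^{d-1}$ for a constant $c>0$.

For an unfinished state we will find a splitter, a set $S\subseteq X\cap P$, and a convex body $P'$ with $K\subseteq P'\subseteq P$. Each set $\Omega\cap\Lambda_i$ will have at most $2/3$ of the area of $\Omega$, and $h_S\ge h_{P'}$ will hold on the wall. We then delete from $S$ all points $p$ for which $V(p)$ misses $\Omega$. This gives (i) and does not change $h_{W\cup S}$ on $\Omega$. Therefore (ii) holds, and both children satisfy~\eqref{eq:invariant} with $P'$. The area bound gives depth $J=O(\log(1/\eps))$. It remains to construct the splits and bound their cost.

\emph{The case $d\ge4$.} At depth $j$, take $P=K+(1-j/J)\eps\B$. By continuity, some great subsphere bisects the area of $\Omega$. Rounding its normal to $e\in U$ changes the two areas by $O(\lambda)$, so each is at most $2/3$ of the total.

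Put $\eps'=\eps/J$, so that $P=P'+\eps'\B$. Approximate the projection of $P'+(\eps'/2)\B$ onto $e^\perp$ within distance $\eps'/4$, using $w=O((1/\eps')^{(d-2)/2})$ points. Lift these points back to $P'+(\eps'/2)\B$ and round them to $\lambda\Z^d$. The resulting set $S$ lies in $P$ and has $h_S\ge h_{P'}$ on $e^\perp$. The whole solution lies in $K+\eps\B\subseteq(1+\eps)K$, which proves this case.

\emph{The case $d=3$.} At the root take $P=Q_0$. Put $L=\eps^{-1/3}\log(1/\eps)$. Let $M_j\subseteq Q_0$ be the convex hull of $K$ and all sets $W$ of depth at most $j$. To process depth $j$, put $M=M_j+25\lambda\B$. Let $\nu$ be the sum of $\mu$ and the surface area measure of $M+\B$. Its total mass is $O(1)$, and it is positive on nonempty open sets.

Consider an unfinished state at depth $j$, and put $\delta=\nu(\Omega)/L^2\le1$. Give $\Omega\times[0,\delta]$ the product of $\nu$ and Lebesgue measure. For a point $p$, define
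\[
 R_p=\{(u,t)\in\Omega\times[0,\delta]:\ip pu>h_M(u)+t\}.
\]
The map $(u,t)\mapsto(u,h_M(u)+t)$ turns these ranges into halfspaces. Hence a net of $O(L^2\log L)$ pairs hits every $R_p$ of measure at least $\delta^2/16$. For each pair $(u,t)$ in the net, choose $u'\in U$ within distance $\lambda$ of $u$, and take the smallest halfspace of $\cH$ with normal $u'$ that contains $M_j$. Let $P'$ be the intersection of $P$ with these halfspaces. Every $p\in P'$ satisfies $\ip pu\le h_M(u)$ for all pairs in the net. Thus $R_p$ has measure less than $\delta^2/16$.

The polytope $P'$ has $O(JL^2\log L)$ facets, and its vertices lie in $X$. Triangulate its normal fan on $\Sp$ without adding corners. Weight each triangle by the area of its intersection with $\Omega$, and apply the planar separator theorem to the dual graph. We obtain $w=O(L\log(1/\eps))$ triangles, whose union we take as the wall. Triangles from different sides can meet only at a corner, and such a corner belongs to the wall. If the wall is nonempty, each component of its complement is bordered by an edge of a wall triangle. So the two sides define a splitter. For each wall triangle, put into $S$ the vertex of $P'$ whose normal cone contains it. Then $h_S=h_{P'}$ on the wall.

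We claim that every point $p$ kept in $S$ is within distance $\delta$ of $M$. The argument uses the outer parallel body, as in Dudley's approximation~\cite{Dud}. Suppose otherwise. Let $x_0$ be the point of $M$ nearest to $p$, and let $u_0$ be the direction of $p-x_0$. Each $z\in\partial(M+\B)$ has the form $x+u$, where $u$ is an outer unit normal of $M$ at $x$. If $\|z-x_0-u_0\|\le\sqrt\delta/2$, then $\ip{x-x_0}{u-u_0}\ge0$ gives $\|x-x_0\|^2+\|u-u_0\|^2\le\delta/4$. Consequently,
\[
 \ip pu-h_M(u)\ge\ip{p-x_0}{u}+\ip{x_0-x}{u-u_0}\ge\tfrac78\delta-\tfrac18\delta>\tfrac12\delta.
\]
All these directions $u$ lie in $V(p)\subseteq\Omega$, because $W\subseteq M$. The points $z$ in question have total area at least $\pi\delta/16$, because $M+\B$ contains a unit ball tangent at $x_0+u_0$. So $R_p$ has measure at least $\pi\delta^2/32>\delta^2/16$, a contradiction.

By the claim, $\int(\ip pu-h_M(u))_+\,d\mu$ is at most the measure of $R_p$, and hence at most $\delta^2$. The regions at depth $j$ are disjoint, so
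\[
 \int(h_{M_{j+1}}-h_{M_j})\,d\mu\le25\lambda+w\sum_\Omega\frac{\nu(\Omega)^2}{L^4}
 =O\Bigl(\lambda+\frac{\log(1/\eps)}{L^3}\Bigr).
\]
The sum over all $J$ levels is $O(\eps)$. Since $Y\subseteq M_J$, Lemma~\ref{lem:convex}(b) completes the proof.
\end{proof}

\section{Finding a Decomposition and an Affine Frame}

\begin{lemma}\label{lem:dp}
Given $g$ and $A$, in time $2^{\tilde O(1/\eps^{\gamma_d})}$ one can find a decomposition whose solution $Y$ minimizes $f(Y)$, or report that none exists. Every solution satisfies $h_Y\ge g-\eps$ on $U$.
\end{lemma}

\begin{proof}
By induction, the solution $Y$ of a subtree rooted at $(W,\Omega)$ has $h_Y=h_W$ outside $\Omega$ and $h_Y\ge g-\eps$ on $U\cap\Omega$. The children of a split have disjoint regions. By Lemma~\ref{lem:convex}(a), their solutions satisfy
\[
 f(Y_1\cup Y_2)=f(Y_1)+f(Y_2)-f(W\cup S).
\]
We may therefore try every split and optimize the two children independently. At a finished state we may also stop. There are $(1/\eps)^{O(w)}$ splits per state, so the recursion makes $(1/\eps)^{O(wJ)}$ calls. Each test on regions and support functions can be read off an arrangement of $\eps^{-O(1)}$ hyperplanes through the origin.
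\end{proof}

\paragraph{Algorithm.}
We now prove Theorem~\ref{thm:upper}. Compute a $2$-approximate solution, and let $Z$ be its cost. If $Z=0$, return it.

A \emph{frame} is a map $x\mapsto Ax+b$. For $S_i\in\cS$, write $S_i'=\{x:Ax+b\in S_i\}$. For $u\in U$ and $c\in\lambda\Z\cap[0,d+1]$, let $\Pi(i,u,c)$ be the following statement about the frame:
\[
 \text{there is }v\in\Sp\text{ with }\|v-u\|\le\lambda\text{ such that }\ip xv\ge c\text{ for all }x\in S_i'.
\]
Eliminate the quantifiers from each statement separately. To the resulting polynomials in $(A,b)$, add $\det A-j\lambda Z$ and $\cof(A)_{kl}-j\lambda Z$ for all $k,l$ and all integers $|j|\le C/\lambda$, where $C$ is a large constant. Compute a sample frame for each of the $(n/\eps)^{O(1)}$ realizable sign conditions. Discard it if $A$ is singular or some $\Pi(i,u,d+1)$ holds.

For each remaining frame, let $c_u$ be the largest $c$ for which some $\Pi(i,u,c)$ holds, or $0$ if there is none. Apply Lemma~\ref{lem:dp} with $g(u)=c_u-d\lambda$. If it gives a solution $Y$, record the polytope
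$A\bigl((1+2\sqrt d\,\eps)\conv Y\bigr)+b$. Return the cheapest recorded polytope. The running time is as claimed.

Every recorded polytope is feasible. Indeed, take $v\in\Sp$ and $u\in U$ within distance $\lambda$ of it. Since $\Pi(i,u,c_u+\lambda)$ fails and $h_Y\ge1/\sqrt d$, we have
\[
 \min_{x\in S_i'}\ip xv<c_u+\lambda\le h_Y(v)+2\eps\le(1+2\sqrt d\,\eps)h_Y(v).
\]
Thus no hyperplane strictly separates $(1+2\sqrt d\,\eps)\conv Y$ from $S_i'$. Both sets are compact and convex, so they meet.

To bound the cost, take a full-dimensional feasible body of cost at most $(1+\eps)\OPT$. By John's theorem, it equals $A^*K+b^*$ with $\B\subseteq K\subseteq d\B$. Let $(A,b)$ be the sample with the same signs as $(A^*,b^*)$. Whenever $\Pi(i,u,c)$ holds, feasibility gives $h_K(v)\ge c$ for some $v$ within distance $\lambda$ of $u$. So this sample is not discarded, and $h_K\ge g$ on $U$.

For volume we have $|\det A^*|=\Theta(Z)$, and for surface area $\|\cof A^*\|=\Theta(Z)$. The added polynomials therefore determine the relevant quantity up to $O(\lambda Z)$. A linear map $A$ scales a surface element with unit normal $u$ by $\|\cof(A)u\|$. In both cases, we get $F(AK)\le F(A^*K)+O(\lambda Z)$. By Theorem~\ref{thm:structure}, this frame yields cost $(1+O(\eps))\OPT$. Rescaling $\eps$ proves Theorem~\ref{thm:upper}.\qed

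\section{Lower bound: Routing on Convex Surfaces}

Our source problem is a gap version of satisfiability. The following is Dinur's nearly linear PCP theorem~\cite{Din}, combined with the standard linear-size reduction to bounded occurrences~\cite{PY}.

\begin{theorem}[\cite{Din,PY}]\label{thm:pcp}
A CNF formula of size $s$ can be transformed in polynomial time into a 3-CNF formula with $N=s\log^{O(1)}s$ clauses, in which each variable occurs $O(1)$ times. If the first formula is satisfiable, so is the second. Otherwise every assignment violates $\Omega(N)$ clauses.
\end{theorem}

We call these the \emph{yes case} and the \emph{no case}. We first express the formula as a quadratic energy, then place its graph on a convex surface, and finally realize the energy with segments.

\subsection{From formulas to networks}

Each node $z$ of a \emph{network} has a value $s_z\in[-1,1]$. Each edge $zz'$ is labeled \emph{equal}, \emph{opposite}, or \emph{exclusive}, with respective penalties
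\[
 \pi_{zz'}=1-s_zs_{z'},\qquad \pi_{zz'}=1+s_zs_{z'},\qquad \pi_{zz'}=(1+s_z)(1+s_{z'}).
\]
The network of a formula is built as follows, after repeating literals in short clauses. A variable becomes a path of equal edges, with one node per occurrence. A clause becomes a triangle of exclusive edges on three \emph{clause nodes}. Each clause node is linked to its occurrence by a path of three edges. The first is equal and the second is exclusive. The third is opposite for a positive literal and equal for a negative one. Thus a clause node can be $+1$ without penalty only if its literal is true. The maximum degree is three.

We may subdivide an edge by keeping its label on one piece and labeling the others equal. For any subdivision and any weights $b_e\ge2$, define
\[
 H(s)=\sum_eb_e\pi_e(s)+\sum_{\text{clauses }\{z_1,z_2,z_3\}}\Bigl(1-\sum_{i=1}^3\frac{1+s_{z_i}}2\Bigr).
\]

\begin{lemma}\label{lem:energy}
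In the yes case, $H$ vanishes at some $\pm1$ vector. In the no case, $H=\Omega(N)$ everywhere. In both cases, $H(s)\ge\frac12\sum_z(1-|s_z|)$.
\end{lemma}

\begin{proof}
In the yes case, set one clause node with a true literal to $+1$ in each clause, and set the other two to $-1$. This extends to a vector with $H=0$.

Now take any $\pm1$ vector. An edge with nonzero penalty contributes at least $4$. A clause term is at least $-2$, and it is negative only if its subdivided triangle contains such an edge. Hence $H\ge\frac12\sum_eb_e\pi_e$. Moreover, $H$ is at least the number of penalized edges plus the number of clauses without a $+1$ node. Read each variable from the first node of its path. Since occurrences are bounded, this assignment violates $O(H)$ clauses, so $H=\Omega(N)$ in the no case.

Both lower bounds extend to the whole cube, since the functions involved are affine in each variable. Every node lies on an equal or opposite edge $zz'$, whose penalty is at least $1-|s_z||s_{z'}|\ge\frac12(2-|s_z|-|s_{z'}|)$. This gives the last claim.
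\end{proof}

\subsection{The base surface}

Put $m=d-2$ and $D=d-1$. We write points of $\R^D$ as $\xi=(x,t)$ with $x\in\R^m$, and call $t$ \emph{time}. Distances in $\R^m$ are measured in the maximum norm. Fix a sufficiently small rational constant $\eta>0$. In Lemmas~\ref{lem:separation}, \ref{lem:stable}, and~\ref{lem:cost}, and in all error terms involving $\eta$, implicit constants depend only on $d$.

For a spacing $0<r\le1$, let $q(x)=\sum_jq_r(x_j)$, where $q_r$ interpolates $x^2/2$ linearly between the points of $r\Z$. On each cube $Q$ of the lattice $r\Z^m$, the function $q$ equals an affine function $\ell_Q$ whose gradient is the center of $Q$. Comparing each coordinate with the parabola gives
\begin{equation}\label{eq:q}
 q(x)-\ell_Q(x)\ge\tfrac12\operatorname{dist}(x,Q)^2.
\end{equation}
Similarly, let $\tau_k(t)=(k+\frac12)t-\frac12k(k+1)$ interpolate $t^2/2$ on $[k,k+1]$.

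We construct \emph{cells} $C\subset\R^D$, each with an affine height function $a_C$. They are arranged in \emph{slabs} $0,\dots,T-1$, and the vertices of a cell in slab $k$ lie on \emph{levels} $k$ and $k+1$. A \emph{standard cell} is $Q\times[k,k+1]$, with height $\ell_Q+\tau_k$.

\paragraph{Moves.}
A \emph{move} starts with a family of lattice cubes, partitioned into \emph{clusters}, and translates each cluster by its own vector $v\in r\Z^m$. We require a scale $R\in[r,\eta]$ such that each cluster has diameter at most $R$, each $v$ has length at most $\eta R$, and distinct clusters have distance at least $R$ before and after the move.

For each cluster, choose a lattice point $x_0$ in it and put $\psi(x)=-\ip v{x-x_0}$. The move occupies slabs $k,k+1,k+2$. A cube $Q$ of the cluster, with $Q'=Q+v$, contributes one cell to each slab:
\[
\begin{array}{l@{\qquad}l}
 \text{cell}&\text{height}\\[2pt]
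 x-(t-k)v\in Q,\quad k\le t\le k+1&\ell_Q+(t-k)(\ell_{Q'}+\psi-\ell_Q)+\tau_k\\
 x\in Q',\quad k+1\le t\le k+2+\psi(x)&\ell_{Q'}+\psi+\tau_{k+1}\\
 x\in Q',\quad k+2+\psi(x)\le t\le k+3&\ell_{Q'}+\tau_{k+2}.
\end{array}
\]
The first height is affine because $\ell_{Q'}+\psi-\ell_Q$ is constant. The heights agree on common boundaries, since $\tau_{k+2}-\tau_{k+1}=t-k-2$. The first slab transports the cluster and introduces the term $\psi$. The tilted boundary between the other two slabs removes this term, so moves can be repeated without accumulating distortion.

\paragraph{Scaffolds.}
For $d=3$, a \emph{scaffold} consists of the standard cells that fill $[0,T]^2$, with $r=1$. For $d\ge4$, its first two and last two slabs consist of the standard cells over all lattice cubes in $[-\eta,\eta]^m$. Between them is a sequence of moves inside this box, each starting with the cubes at which the previous one ended. Let $\phi$ be the function that equals $a_C$ on each cell $C$.

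The \emph{chart} of $C$ is the linear map $(x,t)\mapsto((x-tv)/r,t)$, where we set $v=0$ unless $C$ is in the first slab of a move. Let $\|\cdot\|_C$ be the maximum norm in this chart, and let $o_C$ be the average of the vertices of $C$. The formulas above give the following facts.
\begin{itemize}
\item In its chart, $C$ has vertices within $O(\eta)$ of those of a unit cube.
\item We have $\|\nabla a_C\|=O(T)$, and $\partial_ta_C=k+\frac12+O(\eta)$ in slab $k$.
\item If two cells share a facet, their gradients differ by a vector of Euclidean length $r(1+O(\eta))$ when they are in the same slab, and $1+O(\eta)$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:separation}
If a scaffold vertex $\xi$ is not a vertex of $C$, then $\phi(\xi)-a_C(\xi)=\Omega(r^2\|\xi-o_C\|_C)$. In particular, the lifted cells are facets of a convex polytope.
\end{lemma}

\begin{proof}
For $d=3$, apply~\eqref{eq:q} in both coordinates. For $d\ge4$, let $C$ lie in slab $k$ and $\xi=(x,t)$ on level $l$. If $l\notin\{k,k+1\}$, the difference is
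\[
 \tfrac12(l-k)(l-k-1)+O(\eta|l-k|)\ge\tfrac14|l-k|,
\]
whereas $\|\xi-o_C\|_C=O(|l-k|/r)$.

Otherwise, let $Q$ be the cube of $C$ on level $l$, and put $\Delta=\operatorname{dist}(x,Q)\ge r$. The difference is $q(x)-\ell_Q(x)$, possibly plus $\psi'(x)-\psi(x)$, where $\psi'$ and $\psi$ belong to the clusters of $\xi$ and $C$. The extra term vanishes if these clusters coincide. If they differ, then $\Delta\ge R$, so the term is $O(\eta R(R+\Delta))=O(\eta\Delta^2)$. By~\eqref{eq:q}, the difference is at least $\Delta^2/4$, whereas $\|\xi-o_C\|_C=O(\Delta/r)$.
\end{proof}

A \emph{time edge} of the scaffold joins two consecutive levels. A \emph{cross edge} is parallel to the $x_1$-axis, and its endpoints touch only standard cells. A network is \emph{embedded} if it consists of time edges and cross edges, and each of its nodes is surrounded by $2^D$ cells.

\begin{lemma}\label{lem:embedding}
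Fix $\delta>0$. In polynomial time one can construct a scaffold with an embedded network that satisfies Lemma~\ref{lem:energy}. For $d=3$ we have $T=O(N)$. For $d\ge4$ we have $T=O(\log^2N)$ and $1/r=O(N^{(1+\delta)/m})$.
\end{lemma}

\begin{proof}
Let $d=3$. Draw the variables and clauses as constant-size boxes along the diagonal of a grid. Draw each occurrence as an L-shaped path with its own row and column. Replace every crossing by Lichtenstein's crossover gadget~\cite{Lic}. This is a planar 3-CNF formula of constant size, with four terminals on its outer face, that can be satisfied exactly when opposite terminals agree. Satisfiability is preserved and occurrences remain bounded. A violated gadget affects at most two original clauses, so in the no case $\Omega(N)$ clauses are still violated. After refining the grid by a constant factor, we can draw the network of the new formula locally in each box and crossing.

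Now let $d\ge4$. Choose a constant $b$, divisible by $6$, such that $B=10b$ satisfies $\log_bB\le1+\delta$. Put $\Sigma=\{0,\dots,b-1\}^m$. Let $p\ge2$ be minimal such that $|\Sigma|^p$ is at least three times the number of network nodes. Put $L=\lceil40/\eta\rceil$ and $h=Lr$. A word $a\in\Sigma^p$ defines the \emph{slot} $2h\sum_{i=0}^{p-1}B^ia_i$. Each slot holds a \emph{token}, which consists of the $2^m$ lattice cubes around it. We take $1/r$ to be a sufficiently large constant multiple of $B^p$. Then everything below fits in $[-\eta,\eta]^m$, and $r$ satisfies the stated bound.

We claim that $O(p^2)$ moves realize any permutation of the tokens. A \emph{$j$-block} consists of the tokens with given digits $a_j,\dots,a_{p-1}$. The $j$-blocks are translates of one another and have diameter at most $hB^j/4$. Their \emph{anchors} $2h\sum_{i\ge j}B^ia_i$ are points with even coordinates in the lattice $hB^j\Z^m$. Since $m\ge2$, the lattice points having an odd coordinate form a connected graph, and every even point has a neighbor in it. So we can carry one $j$-block to a free even point while keeping its anchor at distance at least $hB^j$ from all others. Each lattice step takes $L$ moves, with the $j$-blocks as clusters and $R=hB^j/2$. Using one free point beside a $(j+2)$-block, we can thus permute its $b^{2m}$ constituent $j$-blocks arbitrarily in $O(1)$ moves. All $(j+2)$-blocks can be handled simultaneously.

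In particular, $O(1)$ moves exchange digits $j$ and $j+1$ of every token. They also suffice to permute the values of digit $0$ in a way that depends arbitrarily on the other digits. Hence any permutation that changes only one digit takes $O(p)$ moves. By Bene\v s's theorem~\cite{Ben}, every permutation of $\Sigma^p$ is a product of $2p-1$ such permutations. This proves the claim.

On level $1$, group the slots into triples that are consecutive in direction $x_1$. Place each network node at the middle of its own triple. Assign one slot of the triple to each incident edge, and join the assigned outer slots to the middle by cross edges. On level $T-1$, group the slots into consecutive pairs. Route the two tokens of each network edge to a common pair, and join this pair by cross edges. The token centers trace disjoint paths of time edges. We obtain an embedded subdivision of the network.
\end{proof}

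\subsection{The points and segments}

Put $\theta=\eta^3$. For every face $G$ of the scaffold, including the cells, let $\xi_G$ be the average of its vertices. Associate with $G$ the point
\[
 \bigl(\xi_G,\ \phi(\xi_G)-\theta r^2(\dim G)^2\bigr).
\]
For the vertices and edges $z$ of the embedded network, we replace this point by a segment with parameter $s_z\in[-1,1]$. Each segment has a \emph{tilt} $\alpha_z\in[-\eta/4,\eta/4]$, to be chosen later.

For a network edge $e$, choose an orientation from $v_-$ to $v_+$. Its segment consists of the points
\[
 \bigl(\xi_e(s_e),\ \phi(\xi_e(s_e))-\theta r^2(1+\alpha_es_e)\bigr),\qquad
 \xi_e(s_e)=\xi_e+\tfrac12\eta s_e(v_+-v_-).
\]
For a network vertex $v$, choose signs $\zeta_{v,1}$ and $\zeta_{v,t}$, with $\zeta_{v,1}=0$ if no cross edge of the network meets $v$. Let $g_v$ be the average of $\nabla a_C$ over the cells at $v$. Its segment consists of the points
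\[
 (v,\phi(v))+s_v\bigl(u_v,\ \ip{g_v}{u_v}-\theta r^2\alpha_v\bigr),\qquad
 u_v=2\theta\eta\,(r\zeta_{v,1}e_1,\ r^2\zeta_{v,t}).
\]
For a cell $C$ at $v$, let $\sgn_1C$ and $\sgn_tC$ record the side of $v$ on which $C$ lies in the two directions. The point of $v$ lies at signed depth $\theta r^2s_v\beta_{v,C}$ below the graph of $a_C$, where
\begin{equation}\label{eq:beta}
 \beta_{v,C}=\alpha_v+\eta(\zeta_{v,1}\sgn_1C+\zeta_{v,t}\sgn_tC)+O(\eta^2).
\end{equation}

Finally, multiply the last coordinate of every object by $\rho=\eta/T$, so that the lifted cells have slope $O(\eta)$. These points and segments form our instance. Heights below are stated before this scaling.

Let $K(s)$ be the convex hull of the fixed points and the points selected by $s$. Each $K(s)$ is feasible, and every feasible polytope contains one of them. Thus $\OPT=\min_sF(K(s))$. We regard each edge $e$ as a node that subdivides the embedded network once more, so $s$ assigns a value to every node of a network.

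A \emph{flag} is a chain $v\subset e\subset\dots\subset C$ of scaffold faces, one of each dimension. The points of these faces span a simplex $\sigma$, which lies in the graph of an affine function $a_\sigma$.

\begin{lemma}\label{lem:stable}
For all $s$ and $\alpha$, each flag simplex is a facet of $K(s)$, and all other selected points lie strictly above it. Moreover, $\|\nabla a_\sigma-\nabla a_C\|=O(\theta r)$. The remaining facets do not depend on $s$ or $\alpha$.
\end{lemma}

\begin{proof}
First consider the cube $[-1,1]^D$, with depth $k^2$ at the center of each $k$-face. Linear interpolation over its flag simplices gives the function
\[
 D^2-\sum_{j=1}^D(2(D-j)+1)\,|y|_{(j)},
\]
where $|y|_{(1)}\ge\dots\ge|y|_{(D)}$ are the sorted absolute values of the coordinates. The weights are positive and strictly decreasing. By the rearrangement inequality, each affine piece strictly exceeds this function outside its own simplex.

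Use the chart of $C$, and measure depth below $a_C$ in units of $\theta r^2$. The points of the faces of $C$ are then within $O(\eta)$ of this fixed configuration. So the strict inequalities persist for these points, and
\begin{equation}\label{eq:plane}
 |a_\sigma(\xi)-a_C(\xi)|=O\bigl(\theta r^2(1+\|\xi-o_C\|_C)\bigr)\qquad\text{for all }\xi\in\R^D.
\end{equation}
This also gives the gradient bound.

Any other selected point has the form $(\xi,\phi(\xi)+O(\theta r^2))$. Here $\xi$ is a convex combination of the vertices of one cell, with weight $\Omega(1)$ on a vertex outside $C$. Since $\phi-a_C$ is affine on that cell, Lemma~\ref{lem:separation} and the triangle inequality give $\phi(\xi)-a_C(\xi)=\Omega(r^2(1+\|\xi-o_C\|_C))$. By~\eqref{eq:plane}, the point lies strictly above $\sigma$.

Every moving point is surrounded by flag simplices, so it lies on no other facet. The other facets are therefore spanned by fixed points, and they cannot change as $s$ and $\alpha$ vary continuously.
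\end{proof}

The selected points are thus always distinct, so the input objects are pairwise disjoint.

\paragraph{The cost of a selection.}
Let $n_z$ be the number of flags containing $z$, and $n_{ve}$ the number containing both $v$ and $e$. These numbers are at least $2$ and are bounded in terms of $d$. Put $\chi_{ve}=1$ if $v$ is the tail of $e$, and $\chi_{ve}=-1$ if it is the head.

\begin{lemma}\label{lem:cost}
There is a number $\Gamma$, equal to $\Theta(\theta\rho r^d)$ for volume and $\Theta(\theta\rho^2r^d)$ for surface area, and for each $\alpha$ there is a polynomial
\[
 P_\alpha(s)=A_0+\sum_zl_zs_z+\sum_{v\in e}b_{ve}s_vs_e
\]
with the following properties.
\begin{enumerate}
\item[\textnormal{(a)}] $|F(K(s))/\Gamma-P_\alpha(s)|\le O(\eta^3)\sum_z(1-|s_z|)$.
\item[\textnormal{(b)}] $l_z=n_z\alpha_z+O(\eta^2)$ and $b_{ve}=\chi_{ve}n_{ve}\eta(\alpha_v\pm\eta\zeta_{v,j})+O(\eta^3)$. Here $j\in\{1,t\}$ is the direction of $e$, and $\pm$ is the side of $v$ on which $e$ lies.
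\item[\textnormal{(c)}] Each $l_z$ and $b_{ve}$ depends on $O(1)$ tilts. We have $\partial l_z/\partial\alpha_z=n_z+O(\eta)$, and all their other partial derivatives with respect to tilts are $O(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The first variation.} Suppose that the point of $z$ moves with horizontal velocity $u$ and vertical velocity $y$, before scaling. Then $F$ changes at rate
\begin{equation}\label{eq:variation}
 \sum_{\sigma\ni z}\omega_{\sigma,z}\bigl(\ip{\nabla a_\sigma}u-y\bigr).
\end{equation}
For volume, $\omega_{\sigma,z}$ is $\rho/d$ times the volume of the projection of $\sigma$ to $\R^D$. For surface area,
\[
 \omega_{\sigma,z}=\frac{\rho}{D\sqrt{1+\rho^2\|\nabla a_\sigma\|^2}}
 \sum_{\Phi}\vol_{m}(\Phi)\tan\frac{\vartheta_\Phi}2,
\]
where $\Phi$ ranges over the $m$-faces of $\sigma$ that contain $z$, and $\vartheta_\Phi$ is the exterior dihedral angle. Indeed, the gradient of the area of $\sigma$ is the sum of its outer unit conormals along these faces, with weights $\vol_m(\Phi)/D$. The two conormals at $\Phi$ add up to $\tan(\vartheta_\Phi/2)$ times the sum of the two outer unit normals.

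\emph{The weights.} For a flag $v\subset e\subset\dots\subset C$, abbreviate $\chi=\chi_{ve}$ and $\beta=\beta_{v,C}$. Set $s_e=0$ if $e$ is not in the network. We claim that
\begin{equation}\label{eq:weights}
 \omega_{\sigma,z}=\bar\omega\bigl(\omega_\sigma(1+\chi\eta s_e)+O(\theta)\bigr),\qquad \omega_\sigma=1+O(\eta).
\end{equation}
Here $\bar\omega$ is common to all flags, and is $\Theta(\rho r^m)$ for volume and $\Theta(\rho^2r^m)$ for surface area. The number $\omega_\sigma$ does not depend on $s$ or $\alpha$, and it is unchanged if $v$ is replaced by the other endpoint of $e$.

First set $\theta=0$ in the construction, so that all points lie on the graph of $\phi$. For volume, the claim follows from the chart of $C$: the point of $e$ divides that edge in the ratio $(1+\eta s_e):(1-\eta s_e)$. For surface area, only the face $\Phi$ opposite the point of $C$ has a nonzero angle. It contains the points of $v$ and $e$, since $d\ge3$, so its volume is again proportional to $1+\chi\eta s_e$. At $s_e=0$, up to factors $1+O(\eta)$, it has volume $r^{m-1}/(2^mm!)$ and angle $\rho r$ if it separates cells of one slab. It has volume $r^m/(2^mm!)$ and angle $\rho$ if it separates two slabs. The two products agree, as required.

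Restoring $\theta$ moves each point by $O(\theta r)$. All altitudes of the simplices are $\Omega(r)$, so their volumes change by factors $1+O(\theta)$. By Lemma~\ref{lem:stable}, angles change by $O(\rho\theta r)$. Every face $\Phi$ has volume $O(r^{m-1})$. Hence each weight changes by $O(\theta\bar\omega)$, which proves~\eqref{eq:weights}.

\emph{The derivatives.} Put $\Gamma=\bar\omega\theta r^2$ and $E=F(K(s))/\Gamma$. Since $\ip{\nabla a_\sigma-\nabla a_C}{u_v}=O(\theta^2r^2)$, formulas~\eqref{eq:variation} and~\eqref{eq:weights} give
\begin{equation}\label{eq:dv}
 \frac{\partial E}{\partial s_v}=\sum_{\sigma\ni v}\omega_\sigma\beta\,(1+\chi\eta s_e)+O(\theta).
\end{equation}
Next, $(a_C-a_\sigma)/(\theta r^2)$ equals $1+\alpha_es_e$ at $\xi_e(s_e)$ and $\beta s_v+O(\theta)$ at $v$. The horizontal velocity of the point of $e$ is $\chi\eta(\xi_e(s_e)-v)/(1+\chi\eta s_e)$. So for this point, the bracket in~\eqref{eq:variation} is
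\[
 \theta r^2\Bigl(\alpha_e+\chi\eta\,\frac{\beta s_v-1-\alpha_es_e}{1+\chi\eta s_e}+O(\theta)\Bigr).
\]
Multiply by the weights and use $\sum_{\sigma\ni e}\chi\omega_\sigma=0$. We obtain
\begin{equation}\label{eq:de}
 \frac{\partial E}{\partial s_e}=\sum_{\sigma\ni e}\omega_\sigma(\alpha_e+\chi\eta\beta s_v)+O(\theta).
\end{equation}
Finally, changing a tilt moves one point vertically, so
\begin{equation}\label{eq:da}
 \partial E/\partial\alpha_z=n_zs_z+O(\eta).
\end{equation}

\emph{The polynomial.} Let $P_\alpha$ be the polynomial that is affine in each variable and agrees with $E$ on all $\pm1$ vectors. By Lemma~\ref{lem:stable}, $E$ is a constant plus one term for each flag, and this term depends only on the points of that flag. Thus $P_\alpha$ has the stated form, and each nonconstant coefficient depends on $O(1)$ tilts. The coefficients $l_z$ and $b_{ve}$ are the averages of $s_zE$ and $s_vs_eE$ over all $\pm1$ vectors. Now~\eqref{eq:da} gives (c).

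The main terms of~\eqref{eq:dv} and~\eqref{eq:de} are the partial derivatives of
\[
 G(s)=\sum_vs_v\sum_{\sigma\ni v}\omega_\sigma\beta
 +\sum_es_e\alpha_e\sum_{\sigma\ni e}\omega_\sigma
 +\sum_{v\in e}\chi_{ve}\eta\,s_vs_e\sum_{\sigma\ni v,e}\omega_\sigma\beta.
\]
Flipping one variable changes $E-G$ by $O(\theta)$, so the nonconstant coefficients of $P_\alpha$ and $G$ differ by $O(\theta)$. Substitute~\eqref{eq:beta}. Both signs $\sgn_jC$ are balanced over the flags at $v$, and the sign transverse to $e$ is balanced over the flags containing $v$ and $e$. This gives (b). Since degrees are bounded, all partial derivatives of $E-P_\alpha$ in $s$ are $O(\theta)$. Integrating from the nearest $\pm1$ vector gives (a).
\end{proof}

\subsection{Correctness of the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Theorem~\ref{thm:pcp} and Lemma~\ref{lem:embedding}, and build the instance above. It remains to choose the signs and tilts.

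\paragraph{Choosing the signs.}
By Lemma~\ref{lem:cost}(b), we have $\eta^2\le|b_{ve}|=O(\eta^2)$ for all allowed tilts. The sign of $b_{ve}$ is determined by $\chi_{ve}$ and $\zeta_{v,j}$, and it flips with either of them. We want $b_{ve}<0$ on equal edges and $b_{ve}>0$ on opposite and exclusive edges. The embedded edges of one direction $j$ form vertex-disjoint paths. Walk along each path, choosing the orientation of each edge and the sign $\zeta_{v,j}$ of each vertex in turn. Each choice fixes one new coefficient, so all signs can be set as desired.

\paragraph{Choosing the tilts.}
Put $\kappa=\eta^2/2$, and define $H$ with weights $|b_{ve}|/\kappa\ge2$. Then $P_\alpha$ and $\kappa H$ have the same quadratic terms. Therefore
\[
 P_\alpha(s)=A_1+\kappa H(s)+\sum_zR_z(\alpha)s_z,
\]
where $A_1$ does not depend on $s$ and
\[
 R_z=l_z-\sum_{zz'\text{ exclusive}}b_{zz'}+\frac\kappa2\,[z\text{ is a clause node}].
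\]
By Lemma~\ref{lem:cost}(c), the map $\alpha\mapsto(\alpha_z-R_z(\alpha)/n_z)_z$ has Lipschitz constant $O(\eta)\le1/2$ in the maximum norm. By (b), it moves the origin by $O(\eta^2)\le\eta/8$. It is therefore a contraction of the box $|\alpha_z|\le\eta/4$ into itself. Each $R_z$ involves only $O(1)$ determinants and square roots. After $O(\log N)$ iterations with $O(\log N)$ bits of precision, we have dyadic tilts with $\sum_z|R_z|\le\kappa$.

\paragraph{The gap.}
By Lemmas~\ref{lem:cost}(a) and~\ref{lem:energy}, we have $|F(K(s))/\Gamma-P_\alpha(s)|\le O(\eta^3)H(s)\le\kappa H(s)/2$. Hence
\[
 \OPT\le\Gamma(A_1+\kappa)\ \text{ in the yes case},\qquad
 \OPT\ge\Gamma(A_1+\Omega(\kappa N))\ \text{ in the no case},
\]
for all sufficiently large $N$. We can compute $A_1$ to any inverse-polynomial precision by evaluating $F(K(s))$ at one $\pm1$ vector. The instance has $N^{O(1)}$ objects, and after clearing a common denominator its coordinates are integers of size $N^{O(1)}$. This proves strong NP-hardness.

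\paragraph{Running time.}
The instance lies in a box of side $O(T)$. Its optimum is thus $O(T^d)$ for volume and $O(T^{d-1})$ for surface area. In both cases, a $(1+\eps)$-approximation distinguishes the two cases for some
\[
 \eps=\Theta(Nr^d/T^{d+1}).
\]
By Lemma~\ref{lem:embedding}, we have $1/\eps=O(N^3)$ for $d=3$, and $1/\eps\le N^{(2+d\delta)/(d-2)}\log^{O(1)}N$ for $d\ge4$. In particular, an FPTAS would imply $\mathrm P=\mathrm{NP}$.

Given $\gamma<\gamma_d$, choose $\delta$ so small that $1/\eps^\gamma=O(N^{1-c})$ for some $0<c<1$. An algorithm with running time $2^{O(1/\eps^\gamma)}n^{O(1)}$ would then decide the original formula in time $2^{O(N^{1-c})}\le2^{O(s^{1-c/2})}$, where $s$ is its size. This contradicts SH.
\end{proof}

\section*{Use of AI}
This paper, including its proofs, was written by an AI system.

\end{document}
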